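\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{quest}{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The nonlinear Ryll-Nardzewski problem]{The nonlinear Ryll-Nardzewski problem for groups of isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a surjective isometry of a weakly compact convex subset of $L_1[0,1]$ that has no fixed point. Thus the Ryll-Nardzewski theorem fails for groups of nonaffine isometries, and the Brodski\u{\i}--Mil'man theorem fails without normal structure. More generally, the linear isometries of $\ell_2$ act isometrically on one such set, and a family of them has a common fixed point exactly when it has a nonzero finite-dimensional invariant subspace. This determines the locally compact groups and the discrete semigroups for which the nonlinear Ryll-Nardzewski theorem holds without weak continuity: the groups are precisely the compact ones. On sets with normal structure we prove that theorem for all semigroups, and answer a question of Lim, Lin, Petalas and Vidalis.
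\end{abstract}

\subjclass[2020]{Primary 47H10; Secondary 22D10, 37A15, 46B04, 47H20}
\maketitle

\section{Introduction}

A bounded convex set often has a center, that is, a point preserved by all of its symmetries. Such centers produce invariant means, invariant measures and solutions of cohomological equations. For a weakly compact convex subset $Q$ of a Banach space there are two classical ways to find one. Brodski\u{\i} and Mil'man \cite{BrMi} proved in 1948 that if $Q$ has normal structure, then the surjective isometries of $Q$ have a common fixed point. Ryll-Nardzewski \cite{Ry} imposed no geometric condition on $Q$, but required the mappings to be affine.

\begin{theorem}[Ryll-Nardzewski]\label{RN}
A norm-distal semigroup of continuous affine self-mappings of a nonempty weakly compact convex subset of a Banach space has a common fixed point.
\end{theorem}

Here an action of a semigroup $S$ on $Q$ is \emph{norm-distal} if
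\[
\inf_{s\in S}\|sx-sy\|>0\qquad\text{whenever }x\neq y.
\]
It is \emph{nonexpansive} if $\|sx-sy\|\le\|x-y\|$ for all $s,x,y$, and \emph{isometric} if equality always holds. Isometric actions are norm-distal, and a nonexpansive action of a group consists of surjective isometries. If $S$ carries a topology, we call the action \emph{continuous} when every orbit map $s\mapsto sx$ is norm-continuous. All spaces are real.

The nonlinear Ryll-Nardzewski problem asks when ``affine'' can be replaced by ``nonexpansive'' in Theorem \ref{RN}. Wi\'snicki \cite[Corollary 3.4]{Wi} showed that it can if the mappings are weakly continuous. For semigroups some extra hypothesis is needed, because Alspach \cite{Al} found an isometry of a weakly compact convex subset of $L_1[0,1]$ into itself without fixed points. Such an example cannot exist in a reflexive space, by the recent theorem of \cite{OAI}. Common fixed points of elementary amenable groups are obtained in \cite{Bor} from fixed point properties of single mappings.

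Alspach's isometry is not surjective, so it leaves undecided the case of groups, which is the setting of \cite{BrMi} and of the best known applications of Theorem \ref{RN}. Does every weakly compact convex set have a point fixed by all its surjective isometries? The answer is yes if the isometries are affine, if they are weakly continuous, or if the set has normal structure. We show that in general the answer is no, even for one surjective isometry. We know of no earlier example of this kind.

In fact there is a universal example. Let $\Iso(H)$ denote the semigroup of linear isometries of a Hilbert space $H$ into itself, with the strong operator topology.

\begin{thmA}
For every nonzero Hilbert space $H$ there are a probability measure $\mu$, a nonempty weakly compact convex set $K_H\subset L_1(\mu)$ and a continuous isometric action of $\Iso(H)$ on $K_H$ with the following property. A subset of $\Iso(H)$ has a common fixed point in $K_H$ if and only if it leaves invariant a nonzero finite-dimensional subspace of $H$. Orthogonal operators act on $K_H$ by surjective isometries, and for $H=\ell_2$ one can take $L_1(\mu)=L_1[0,1]$.
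\end{thmA}

Say that $S$ has the \emph{nonlinear Ryll-Nardzewski property} if every continuous, nonexpansive and norm-distal action of $S$ on a nonempty weakly compact convex subset of a Banach space has a fixed point. Theorem A shows that, for the usual classes of groups and semigroups, this property holds only when all orbits are forced to be relatively norm-compact.

\begin{thmB}
\begin{enumerate}[\upshape(a)]
\item A locally compact group has the nonlinear Ryll-Nardzewski property if and only if it is compact.
\item A discrete semigroup has this property if and only if each of its actions on a set by injective mappings has only finite orbits.
\item Let $S$ be any semigroup with a topology. All continuous isometric actions of $S$ on nonempty weakly compact convex subsets of $L_1$-spaces have fixed points if and only if all continuous representations of $S$ by linear isometries of Hilbert spaces have relatively compact orbits.
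\end{enumerate}
\end{thmB}

So normal structure cannot be removed from the Brodski\u{\i}--Mil'man theorem. Our last result shows that its other hypothesis, surjectivity, can. Recall that the Chebyshev center of $Q$ is the set of points of $Q$ that minimize $\sup_{y\in Q}\|x-y\|$.

\begin{thmC}
Let $Q$ be a nonempty weakly compact convex set with normal structure. Every nonexpansive and norm-distal action of a semigroup on $Q$ has a fixed point, and the fixed points form a nonexpansive retract of $Q$. Moreover, some point of the Chebyshev center of $Q$ is fixed by every isometry of $Q$ into itself.
\end{thmC}

The last assertion answers a question of Lim, Lin, Petalas and Vidalis \cite{LLPV}, who proved it for a single isometry, and for all isometries when the space is uniformly convex. Further cases, for left reversible semigroups, are due to Rajesh \cite{Ra}. Common fixed points of left reversible nonexpansive semigroups on sets with normal structure go back to Lim \cite{Lim}.

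Section 2 contains the tools. In Section 3 we first give an elementary example of a surjective isometry without fixed points, which can be read on its own, and then prove Theorem A. Theorems B and C are proved in Sections 4 and 5. Section 6 gives applications to displacement and to minimal invariant sets.

\section{Main tools}

The material in this section is known. We include short proofs of the forms that we need.

A bounded convex set $Q$ has \emph{normal structure} if every convex $C\subset Q$ of positive diameter contains a point $x$ with $\sup_{y\in C}\|x-y\|<\diam C$. Kirk's theorem \cite{Ki} says that a nonexpansive self-mapping of a nonempty weakly compact convex set with normal structure has a fixed point. The following criteria come from \cite{BrMi} and \cite{Lim}.

\begin{lemma}\label{ns}
For a bounded convex set $Q$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
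\item $Q$ does not have normal structure.
\item There are a nonempty convex $C\subset Q$ and $\delta>0$ such that, for all $x_1,\dots,x_n\in C$ and $\varepsilon>0$, some $x\in C$ satisfies
\[
\max_{i\le n}\|x-x_i\|\le\delta+\varepsilon,\qquad
\Big\|x-\frac1n\sum_{i\le n}x_i\Big\|\ge\delta-\varepsilon .
\]
\item There are a sequence $(x_n)$ in $Q$ and $\delta>0$ such that $\|x_n-y\|\to\delta$ for every $y\in\co\{x_k:k\ge1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $C$ witnesses (i), then (ii) holds with $\delta=\diam C$.

Assume (ii), and choose $x_{n+1}=x$ inductively with $\varepsilon=n^{-2}$. If $y=\sum_{i\le n}\lambda_ix_i$ is a convex combination, then the mean of $x_1,\dots,x_n$ equals $y/n+\sum_i(1-\lambda_i)x_i/n$. Hence
\[
\delta-n^{-2}\le\tfrac1n\|x_{n+1}-y\|+(1-\tfrac1n)(\delta+n^{-2}).
\]
Thus $\delta-2/n\le\|x_{n+1}-y\|\le\delta+n^{-2}$, which gives (iii).

Assume (iii) and put $y_1=x_1$. Suppose that $y_1,\dots,y_j\in\co\{x_k\}$ have mutual distances at most $\delta$. Their mean $z_j$ is within $\delta-\delta/j$ of each of them. Choose $n_j>j$ with $\|x_{n_j}-y_i\|\le\delta+\delta/j^2$ for $i\le j$, and let $y_{j+1}=(1-1/j)x_{n_j}+z_j/j$. Then $\|y_{j+1}-y_i\|\le\delta$ for $i\le j$. So $C=\co\{y_j\}$ has diameter at most $\delta$. Since $\|y_{j+1}-x_{n_j}\|\to0$, we have $\|y_j-y\|\to\delta$ for every $y\in C$, and (i) follows.
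\end{proof}

The next argument is due to DeMarr \cite{De}.

\begin{lemma}\label{compact}
Let $S$ act nonexpansively on a nonempty weakly compact convex set $Q$. Suppose that every nonempty closed invariant subset of $Q$ contains a nonempty norm-compact set $M$ with $sM=M$ for all $s\in S$. Then $S$ has a fixed point.
\end{lemma}

\begin{proof}
We may assume that $Q$ is a minimal nonempty closed convex invariant set. Choose $M\subset Q$ as above. If $\diam M>0$, then \cite[Lemma 1]{De} gives $u\in\overline{\co}\,M$ with $r=\sup_{y\in M}\|u-y\|<\diam M$. The set of points of $Q$ within distance $r$ of all points of $M$ is nonempty, closed, convex and invariant, and it does not contain $M$. This contradicts minimality, so $M$ is a singleton.
\end{proof}

We also use Bruck's method of constructing retractions \cite{Br}.

\begin{lemma}\label{bruck}
Let $\mathcal T$ be a family of nonexpansive self-mappings of a nonempty weakly compact convex set $Q$. Suppose that $\mathcal T$ has a common fixed point in every nonempty closed convex $\mathcal T$-invariant subset of $Q$. Then there is a nonexpansive retraction of $Q$ onto $\Fix\mathcal T$ that leaves all these subsets invariant.
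\end{lemma}

\begin{proof}
The nonexpansive self-mappings of $Q$ that leave all these subsets invariant form a convex semigroup $\Sigma\supset\mathcal T$. It is compact for pointwise weak convergence and fixes each point of $\Fix\mathcal T$. Let $J$ be a minimal nonempty compact convex left ideal of $\Sigma$. For $x\in Q$ the set $Jx$ is weakly compact, convex and invariant, so it contains some $u\in\Fix\mathcal T$. By minimality $\{R\in J:Rx=u\}=J$. Hence any $R\in J$ is the required retraction.
\end{proof}

Finally we recall the Gaussian space of a Hilbert space $E$; see \cite{Ja}. Fix an orthonormal basis $(e_j)_{j\in J}$ of $E$. Let $\gamma$ be the product of standard Gaussian measures on the product $\sigma$-algebra of $\Omega=\mathbb R^J$. We identify $h\in E$ with $(\langle h,e_j\rangle)_j\in\Omega$. The almost everywhere convergent series
\[
W(a)(\omega)=\sum_j\langle a,e_j\rangle\omega_j
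\]
defines a linear isometry $W:E\to L_2(\gamma)$ whose values are centered Gaussian variables. By the Cameron--Martin theorem, translation by $h\in E$ preserves null sets. Thus $\tau_hF(\omega)=F(\omega+h)$ is well defined on classes of measurable functions, and $\tau_hW(a)=W(a)+\langle a,h\rangle$.

For $V\in\Iso(E)$ define $\theta_V:\Omega\to\Omega$ by $\theta_V(\omega)_j=W(Ve_j)(\omega)$. This mapping preserves $\gamma$, because the vectors $Ve_j$ are orthonormal. Put $\Gamma(V)F=F\circ\theta_V$. Then $\Gamma(V)W(a)=W(Va)$, and
\begin{equation}\label{comm}
\Gamma(VV')=\Gamma(V)\Gamma(V'),\qquad \tau_h\Gamma(V)=\Gamma(V)\tau_{V^*h}.
\end{equation}
Indeed, both identities hold for the coordinate functions, and a measurable function depends on only countably many coordinates. The map $V\mapsto\Gamma(V)F\in L_2(\gamma)$ is continuous when $F$ is a bounded Lipschitz function of finitely many coordinates, and hence for all $F\in L_2(\gamma)$. The Wiener chaos decomposition identifies the space $L_2^0(\gamma)$ of functions of mean zero with the direct sum of the symmetric tensor powers of $E$ of orders $n\ge1$. On the $n$th summand $\Gamma(V)$ acts as $V^{\otimes n}$.

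\section{Groups of isometries without fixed points}

The $L_1$-distance of two functions is the measure of the symmetric difference of their subgraphs. Alspach's mapping \cite{Al} applies the baker's transformation to subgraphs. It is not surjective because the inverse transformation does not preserve subgraphs. On the other hand, the subgraph of a decreasing function on $[0,1]$ is a subgraph in both coordinate directions. This underlies Schechtman's example $f\mapsto f^{-1}$ of a nonaffine surjective isometry of a convex set of monotone functions (see \cite{MoOz}). We use sets that are subgraphs in infinitely many directions.

\begin{theorem}\label{shift}
There is a surjective isometry without fixed points on a nonempty weakly compact convex subset of $L_1[0,1]$.
\end{theorem}

\begin{proof}
Equip all powers of $[0,1]$ with product Lebesgue measure. Say that a measurable function $F$ on such a power is \emph{decreasing in the variable} $i$ if $F(\omega)\ge F(\omega^{i,t})$ for almost all $(\omega,t)$ with $t>\omega_i$. Here $\omega^{i,t}$ is $\omega$ with its $i$th coordinate replaced by $t$. Let $K$ consist of those $f\in L_1([0,1]^{\mathbb Z\setminus\{0\}})$ that are decreasing in each variable and satisfy
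\[
0\le f\le1,\qquad\int f=\tfrac12 .
\]
This set is nonempty, closed, convex and uniformly integrable, hence weakly compact. The ambient space is linearly isometric to $L_1[0,1]$.

Let $\mathcal D$ be the family of measurable subsets of $[0,1]^{\mathbb Z}$ of measure $1/2$, modulo null sets, whose indicators are decreasing in each variable. Metrize $\mathcal D$ by the measure of the symmetric difference. By Fubini's theorem, an indicator is decreasing in the variable $0$ exactly when its set has the form
\[
A_f=\{\omega:\omega_0<f((\omega_i)_{i\ne0})\},\qquad 0\le f\le1,
\]
up to a null set. For $i\ne0$, the indicator of $A_f$ is decreasing in the variable $i$ exactly when $f$ is. Thus $f\mapsto A_f$ is an isometry of $K$ onto $\mathcal D$.

The bilateral shift preserves the measure and permutes the variables, so it induces an isometry of $\mathcal D$ onto itself. Since the shift is ergodic, it fixes no set of measure $1/2$.
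\end{proof}

To prove Theorem A we replace the cube by a Gaussian symmetric matrix, and the coordinatewise order by the order of symmetric operators.

\begin{proof}[Proof of Theorem A]
Let $E$ be the Hilbert space of symmetric Hilbert--Schmidt operators on $H$, with $\langle a,b\rangle=\tr(ab)$. Let $E_+$ be the cone of positive operators in $E$. Then
\begin{equation}\label{acute}
\langle a,b\rangle\ge0\qquad(a,b\in E_+).
\end{equation}
Form the Gaussian space $(\Omega,\gamma)$ of $E$, using a basis that contains a rank one projection $e_0$. Call a measurable function $F$ on $\Omega$ \emph{decreasing} if, for each $h\in E_+$, we have $\tau_hF\le F$ almost everywhere. Let $\mathcal D$ be the family of sets of measure $1/2$ with decreasing indicators, modulo null sets, with the metric $\gamma(A\triangle B)$.

\smallskip
\emph{Step 1: the action on $\mathcal D$.} For $U\in\Iso(H)$, the formula $\widetilde Ua=UaU^*$ defines a linear isometry of $E$. The map $U\mapsto\widetilde U$ is a homomorphism. It is strongly continuous, as one checks on operators of rank one. The adjoint of $\widetilde U$ is $h\mapsto U^*hU$, which preserves $E_+$. Write $\widehat U=\Gamma(\widetilde U)$ and define $U\cdot A$ by $1_{U\cdot A}=\widehat U1_A$. For $A\in\mathcal D$ and $h\in E_+$, \eqref{comm} gives
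\[
\tau_h\widehat U1_A=\widehat U\tau_{U^*hU}1_A\le\widehat U1_A .
\]
Since $\widehat U$ is composition with a measure preserving mapping, $U\cdot A\in\mathcal D$. We obtain a continuous isometric action of $\Iso(H)$ on $\mathcal D$. The identity acts trivially, so orthogonal operators act bijectively.

\smallskip
\emph{Step 2: $\mathcal D$ is isometric to a weakly compact convex set.} Write $\Omega=\mathbb R\times\Omega'$, where the first coordinate corresponds to $e_0$, and let $\mu$ be the Gaussian measure on $\Omega'$. Let $\Phi$ be the standard normal distribution function. For measurable $f:\Omega'\to[0,1]$ put
\[
A_f=\{(t,\omega'):\Phi(t)<f(\omega')\}.
\]
Then $\gamma(A_f)=\int f\,d\mu$ and $\gamma(A_f\triangle A_g)=\|f-g\|_1$.

Every $A\in\mathcal D$ has this form. To see this, use the translations by $qe_0$ with $q>0$ rational. For almost every $\omega'$, the indicator $\chi$ of the section of $A$ over $\omega'$ satisfies $\chi(t+q)\le\chi(t)$ for all such $q$ and almost all $t$. Its mollifications are therefore nonincreasing. So the section is, up to a null set, an interval $(-\infty,c)$ with $-\infty\le c\le\infty$. We take for $f(\omega')$ the Gaussian measure of this section.

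Now let $h=(\alpha,h')\in E_+$. By \eqref{acute}, $\alpha=\langle h,e_0\rangle\ge0$. Define a continuous function $\psi_\alpha:[0,1]\to[0,1]$ by
\[
\psi_\alpha(p)=\Phi(\Phi^{-1}(p)-\alpha),\qquad\psi_\alpha(0)=0,\quad\psi_\alpha(1)=1.
\]
We have $(t+\alpha,\omega'+h')\in A_f$ if and only if $\Phi(t)<\psi_\alpha(f(\omega'+h'))$. Hence $\tau_h1_{A_f}\le1_{A_f}$ almost everywhere if and only if
\begin{equation}\label{constraint}
\psi_\alpha\big(f(\omega'+h')\big)\le f(\omega')\qquad\text{for almost all }\omega'.
\end{equation}
The derivative
\[
\psi_\alpha'(p)=\exp\big(\alpha\Phi^{-1}(p)-\alpha^2/2\big)
\]
is nondecreasing because $\alpha\ge0$. Thus $\psi_\alpha$ is convex, and \eqref{constraint} is preserved by convex combinations of functions $f$. It is also preserved by limits in $L_1(\mu)$: pass to a subsequence converging almost everywhere, and recall that translation by $h'$ preserves null sets.

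Let $K_H$ be the set of those $f\in L_1(\mu)$ with $0\le f\le1$ and $\int f\,d\mu=1/2$ that satisfy \eqref{constraint} for each $h\in E_+$. It contains the constant $1/2$. It is closed, convex and uniformly integrable, hence weakly compact. The map $f\mapsto A_f$ is an isometry of $K_H$ onto $\mathcal D$, and we use it to transfer the action to $K_H$. If $H=\ell_2$, then $\mu$ is a nonatomic measure on a standard Borel space, so $L_1(\mu)$ is linearly isometric to $L_1[0,1]$.

\smallskip
\emph{Step 3: fixed points.} Suppose that $S\subset\Iso(H)$ leaves invariant a nonzero finite-dimensional subspace, and let $P$ be the orthogonal projection onto it. Every $U\in S$ maps this subspace onto itself, so $UPU^*=P$. The set $\{W(P)<0\}$ belongs to $\mathcal D$ by \eqref{acute}, and it is fixed by $S$.

For the converse, regard $E$ as a subspace of $H\otimes H$, on which $\widetilde U$ acts as $U\otimes U$. The chaos decomposition gives an isometric embedding
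\begin{equation}\label{chaos}
L_2^0(\gamma)\subset H\otimes H',\qquad H'=\bigoplus_{n\ge1}H^{\otimes(2n-1)}.
\end{equation}
Under it, $\widehat U$ is the restriction of $U\otimes U'$, where $U'=\bigoplus_nU^{\otimes(2n-1)}$ is an isometry. If $S$ fixes $A\in\mathcal D$, then it fixes the nonzero vector $1_A-1/2\in L_2^0(\gamma)$. This vector corresponds to a nonzero Hilbert--Schmidt operator $B:H'\to H$ such that $UB(U')^*=B$ for all $U\in S$. Consequently $BB^*=UBB^*U^*$, and multiplying by $U$ on the right gives $BB^*U=UBB^*$. The operator $BB^*$ is compact, positive and nonzero. The eigenspace of its largest eigenvalue is therefore a nonzero finite-dimensional subspace invariant under $S$.
\end{proof}

\section{Semigroups with the nonlinear Ryll-Nardzewski property}

Theorem A turns Hilbert space representations into actions on convex subsets of $L_1$. For Theorem B we also go in the opposite direction, using the classical fact that the square root of the $L_1$-metric is Hilbertian.

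\begin{proof}[Proof of Theorem B]
We begin with (c). Suppose that a continuous representation $\pi:S\to\Iso(H)$ has an orbit that is not relatively compact. Let $H_c$ be the closed span of all finite-dimensional invariant subspaces. Vectors in $H_c$ have totally bounded orbits, so $H_0=H_c^\perp$ is nonzero. Every $\pi(s)$ maps $H_c$ onto itself and preserves inner products, so it leaves $H_0$ invariant. There is no nonzero finite-dimensional invariant subspace in $H_0$. By Theorem A, $S$ acts continuously and isometrically on $K_{H_0}$ without a fixed point.

Conversely, suppose that all such representations have relatively compact orbits. Let $S$ act continuously and isometrically on a nonempty weakly compact convex set $Q\subset L_1(\nu)$. Define $j:Q\to L_2(\nu\otimes dt)$ by
\[
j(x)(\omega,t)=1_{\{t<x(\omega)\}}-1_{\{t<0\}}\qquad(t\in\mathbb R),
\]
so that $\|j(x)-j(y)\|_2^2=\|x-y\|_1$. An isometry between subsets of a Hilbert space extends uniquely to an affine isometry between their closed affine hulls. Hence the mappings $j(x)\mapsto j(sx)$ extend to an affine isometric action of $S$ on the closed affine hull of $j(Q)$. Its orbit maps are continuous at the points of $j(Q)$, and therefore at all points of the hull.

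This action preserves the weakly compact set $\overline{\co}\,j(Q)$, so it has a fixed point by Theorem \ref{RN}. Taking this point as the origin, we obtain a continuous representation by linear isometries. Its orbits are totally bounded, and hence so are the orbits of $S$ in $Q$. Thus $M=\overline{Sx}$ is compact for each $x\in Q$. An isometry of a compact metric space into itself is onto, so $sM=M$ for all $s$. Lemma \ref{compact} gives a fixed point, and (c) is proved.

(a) If $G$ is compact, Lemma \ref{compact} applies with $M$ an orbit. If $G$ is not compact, a compact neighbourhood of the identity has infinitely many disjoint left translates. The orbit of its indicator under the left regular representation is then not relatively compact. By (c), $G$ has a continuous isometric action without a fixed point.

(b) A norm-distal action consists of injective mappings. If all its orbits are finite, each orbit $M=Sx$ satisfies $sM=M$, and Lemma \ref{compact} applies. Conversely, suppose that $S$ acts by injections on a set $I$ and that $i\in I$ has an infinite orbit. Then $S$ acts on $\ell_2(I)$ by linear isometries, and the orbit of the $i$th unit vector is not relatively compact. Again (c) applies.
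\end{proof}

For general topological groups, (c) settles the problem only for subsets of $L_1$-spaces. We also do not know exactly which Banach spaces contain examples.

\begin{quest}
Suppose that all continuous orthogonal representations of a topological group have relatively compact orbits. Does the group have the nonlinear Ryll-Nardzewski property?
\end{quest}

\begin{quest}
Suppose that a group of isometries of a nonempty weakly compact convex subset of $X$ has no fixed point. Must $X$ contain an isometric copy of $L_1[0,1]$?
\end{quest}

\section{Distal actions and normal structure}

We prove Theorem C by encoding finitely many mappings in a single nonexpansive mapping of a Bochner space. The use of random products is in the spirit of Ryll-Nardzewski's original proof \cite{Ry}. Smith and Turett \cite{SmTu} showed that normal structure passes from a Banach space $X$ to $L_p(X)$, $1<p<\infty$. We need the version for convex sets.

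\begin{lemma}\label{bochner}
Let $Q\subset X$ be a nonempty weakly compact convex set with normal structure and let $\nu$ be a probability measure. Then
\[
L_2(\nu;Q)=\{f\in L_2(\nu;X):f(\omega)\in Q\text{ almost everywhere}\}
\]
is weakly compact, convex and has normal structure.
\end{lemma}

\begin{proof}
By Diestel's theorem \cite{Di}, the functions with values in a weakly compact convex set form a weakly compact subset of $L_1(\nu;X)$. Since $Q$ is bounded, the norms of $L_1$ and $L_2$ define the same topology on this subset. So every decreasing sequence of nonempty closed convex subsets of $L_2(\nu;Q)$ has nonempty intersection. By \v{S}mulian's criterion, $L_2(\nu;Q)$ is weakly compact.

Suppose that it lacks normal structure, and take $(f_n)$ and $\delta$ as in Lemma \ref{ns}(iii). For $g\in\co\{f_k\}$ put
\[
a_n^g(\omega)=\|f_n(\omega)-g(\omega)\|,\qquad b_n(\omega)=\|f_n(\omega)-f_1(\omega)\|.
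\]
Both $\|a_n^g\|_2$ and $\|b_n\|_2$ tend to $\delta$, and
\[
\|a_n^g+b_n\|_2\ge2\|f_n-(g+f_1)/2\|_2\to2\delta .
\]
The parallelogram law gives $\|a_n^g-b_n\|_2\to0$. Choose a subsequence along which $a_n^g-b_n\to0$ almost everywhere, simultaneously for the countably many rational convex combinations $g$. By dominated convergence, $b_n$ does not tend to zero almost everywhere along this subsequence.

We can therefore fix $\omega$, with all $f_n(\omega)\in Q$, and a further subsequence $(n_j)$ such that $a_{n_j}^g(\omega)$ tends to the same $\delta'>0$ for all these $g$. The points $x_j=f_{n_j}(\omega)$ satisfy $\|x_j-y\|\to\delta'$ for every rational convex combination $y$ of them, hence for every $y\in\co\{x_k\}$. This contradicts Lemma \ref{ns} for $Q$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $S$ act nonexpansively and norm-distally on $Q$. Let $r=\min_{x\in Q}\sup_{y\in Q}\|x-y\|$, and let $Z$ be the Chebyshev center of $Q$. It is nonempty, closed and convex.

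\smallskip
\emph{Step 1: finite subsets of $S$.} Fix a nonempty finite set $F\subset S$. Let $\nu$ be the product of uniform measures on $F^{\mathbb N}$, and let $\mathbf Q=L_2(\nu;Q)$. We identify $Q$ with the constant functions in $\mathbf Q$. The formula
\[
(Tf)(s_1,s_2,\dots)=s_1f(s_2,s_3,\dots)
\]
defines a nonexpansive mapping $T:\mathbf Q\to\mathbf Q$. We claim that $\Fix T=\Fix F$. One inclusion is clear. If $Tf=f$, then for every $n$,
\[
f(s_1,\dots,s_n,\eta)=s_1\cdots s_nf(\eta)
\]
for all $s_1,\dots,s_n\in F$ and almost all $\eta\in F^{\mathbb N}$. The function $d(x,y)=\inf_{s\in S}\|sx-sy\|$ is continuous and is positive off the diagonal. Let $\mathbb E_n$ be the conditional expectation on the first $n$ coordinates. Then
\begin{align*}
\iint d(f(\eta),f(\eta'))\,d\nu\,d\nu
&\le\frac1{|F|^n}\sum_{w\in F^n}\iint\|f(w,\eta)-f(w,\eta')\|\,d\nu\,d\nu\\
&\le2\|f-\mathbb E_nf\|_1\longrightarrow0 .
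\end{align*}
So $f$ is a constant $x$, and $Tf=f$ means that $sx=x$ for all $s\in F$. This proves the claim.

By Lemma \ref{bochner} and Kirk's theorem, $T$ has a fixed point in each nonempty closed convex $T$-invariant subset of $\mathbf Q$. Lemma \ref{bruck} gives a nonexpansive retraction of $\mathbf Q$ onto $\Fix F$ that preserves all such subsets. Let $R_F$ be its restriction to $Q$. If $C\subset Q$ is closed, convex and $S$-invariant, then $L_2(\nu;C)$ is $T$-invariant, so $R_F(C)\subset C$.

\smallskip
\emph{Step 2: if the action is isometric, then $R_F(Z)\subset Z$.} The sets $T^n\mathbf Q$ decrease, and therefore
\[
\mathbf Z=\Big\{f\in\mathbf Q:\lim_n\sup_{g\in\mathbf Q}\|f-T^ng\|_2\le r\Big\}
\]
is closed, convex and $T$-invariant. It contains $Z$. So if $z\in Z$, then $x=R_Fz$ belongs to $\mathbf Z\cap\Fix F$. For $y\in Q$ we have $\|x-T^ny\|_2=\|x-y\|$ for all $n$, since the members of $F$ are isometries fixing $x$. Hence $\|x-y\|\le r$, that is, $x\in Z$.

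\smallskip
\emph{Step 3: passage to $S$.} We show that every nonempty closed convex set $C\subset Q$ that is invariant under all the $R_F$ contains a fixed point of $S$. We may assume that $C$ is minimal among such sets. The sets $C_F=C\cap\Fix F=R_F(C)$ are nonempty and decrease as $F$ increases. Thus
\[
\rho(x)=\inf_F\sup_{y\in C_F}\|x-y\|
\]
is a continuous convex function on $C$. Since $R_F$ fixes $C_{F'}$ pointwise for $F'\supset F$, we have $\rho(R_Fx)\le\rho(x)$. The sublevel sets of $\rho$ are therefore invariant, and by minimality $\rho$ is a constant $\delta$.

Let $x_1,\dots,x_n\in C$ have mean $\bar x$, and let $\varepsilon>0$. For $F$ large, all points of $C_F$ are within $\delta+\varepsilon$ of each $x_i$, and one of them is at distance at least $\delta-\varepsilon$ from $\bar x$. Lemma \ref{ns} forces $\delta=0$. Finally, $\|sx-x\|\le2\|x-y\|$ whenever $s\in F$ and $y\in C_F$. Hence $\|sx-x\|\le2\rho(x)=0$ for all $x\in C$ and $s\in S$.

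\smallskip
By Steps 1 and 3, $S$ has a fixed point in every nonempty closed convex $S$-invariant subset of $Q$. Lemma \ref{bruck} now provides a nonexpansive retraction onto $\Fix S$. For the last assertion, let $S$ be the semigroup of all isometries of $Q$ into itself, and apply Steps 2 and 3 with $C=Z$.
\end{proof}

\section{Applications}

Spectral properties of operators on $H$ translate into metric properties of the action on $K_H$. To make this quantitative we compute the diameter of $K_H$. The proof is the usual interpolation argument for Pitt's correlation inequality \cite{Pi}, with the cone $E_+$ in place of the positive orthant. We keep the notation of the proof of Theorem A.

\begin{lemma}\label{diameter}
If $\dim H\ge2$, then $\diam K_H=1/2$.
\end{lemma}

\begin{proof}
We first show that bounded decreasing functions $F_1,F_2$ on $\Omega$ have nonnegative covariance. Let $E_0\subset E$ consist of the operators supported on a finite-dimensional subspace $H_0\subset H$. Conditional expectation with respect to $W(E_0)$ commutes with $\tau_h$ for $h\in E_0$, and it tends strongly to the identity as $H_0$ increases. So we may assume that $H$ is finite-dimensional.

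For $t>0$, the Ornstein--Uhlenbeck semigroup
\[
P_tF(a)=\int F\big(e^{-t}a+\sqrt{1-e^{-2t}}\,b\big)\,d\gamma(b)
\]
maps bounded decreasing functions to smooth decreasing functions. Thus $-\nabla P_tF_i$ has nonnegative inner product with every rank one projection, and so it takes values in $E_+$. By \eqref{acute},
\[
\operatorname{Cov}(F_1,F_2)=2\int_0^\infty\!\!\int\langle\nabla P_tF_1,\nabla P_tF_2\rangle\,d\gamma\,dt\ge0 .
\]
Hence $\gamma(A\cap B)\ge1/4$ and $\gamma(A\triangle B)\le1/2$ for $A,B\in\mathcal D$. Equality holds for the independent events $\{W(P)<0\}$ and $\{W(P')<0\}$, where $P,P'$ are projections onto two orthogonal lines.
\end{proof}

A single nonexpansive self-mapping of a bounded closed convex set always has approximate fixed points. For nonamenable groups even this fails, by the largest possible margin.

\begin{theorem}
Every countably infinite group $G$ acts by surjective isometries on the weakly compact convex set $K=K_{\ell_2}\subset L_1[0,1]$ in such a way that
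\[
\lim_{g\to\infty}\|gx-y\|=\diam K>0\qquad(x,y\in K).
\]
If $G$ is not amenable, then for every $\varepsilon>0$ there is a finite set $F\subset G$ with
\[
\max_{g\in F}\|gx-x\|\ge(1-\varepsilon)\diam K\qquad\text{for all }x\in K.
\]
\end{theorem}

\begin{proof}
Apply Theorem A to the regular representation $\lambda$ on $H=\ell_2(G)$, and write $\kappa(g)=\widehat{\lambda(g)}$. For $x\in K$ let $\xi_x=2\cdot1_{A_x}-1$, a unit vector in $L_2^0(\gamma)$. By Lemma \ref{diameter},
\[
\|gx-y\|=\big(1-\langle\kappa(g)\xi_x,\xi_y\rangle\big)\diam K .
\]
The tensor product of $\lambda$ with any orthogonal representation is a multiple of $\lambda$ (Fell's absorption principle). By \eqref{chaos}, the restriction of $\kappa$ to $L_2^0(\gamma)$ is contained in a multiple of $\lambda$. Its matrix coefficients therefore vanish at infinity, which proves the first assertion.

If $G$ is not amenable, Kesten's theorem \cite{Ke} gives a finitely supported probability measure $m$ on $G$ with $\|\lambda(m)\|<1$. Passing to a convolution power, we may assume that $\|\lambda(m)\|\le\varepsilon$. Then $\sum_gm(g)\langle\kappa(g)\xi_x,\xi_x\rangle\le\varepsilon$ for every $x\in K$, and we take for $F$ the support of $m$.
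\end{proof}

Much of metric fixed point theory studies minimal weakly compact convex invariant sets. We end by showing that a nonexpansive mapping can be an invertible, pointwise recurrent isometry on such a set without the set being a singleton.

\begin{corollary}
There are a weakly compact convex set $Q\subset L_1[0,1]$ with more than one point and a surjective isometry $T$ of $Q$ such that no proper nonempty closed convex subset of $Q$ is mapped into itself by $T$. Moreover, there are integers $n_k\to\infty$ with $\|T^{n_k}x-x\|\to0$ for all $x\in Q$.
\end{corollary}

\begin{proof}
Let $\sigma$ be the distribution of $\exp(2\pi i\sum_{k\ge1}\varepsilon_k2^{-k^2})$, where the $\varepsilon_k$ are independent and uniform on $\{0,1\}$. Let $H$ be the complex space $L_2(\sigma)$, regarded as a real Hilbert space, and let $U$ be multiplication by $z$. Since $\sigma$ has no atoms, $U$ has no complex eigenvalues, and hence no nonzero finite-dimensional real invariant subspace. Also $U^{n_k}\to I$ strongly for $n_k=2^{k^2}$.

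By Theorem A, $U$ induces a surjective isometry $T$ of $K_H$ without fixed points, and $T^{n_k}x\to x$ for all $x$. Let $Q\subset K_H$ be minimal among the nonempty closed convex sets mapped into themselves by $T$. Then $Q$ is not a singleton. For $x\in Q$ we have $T^{-1}x=\lim_kT^{n_k-1}x\in Q$, so $T(Q)=Q$.
\end{proof}

\end{document}
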